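\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\abbr}[1]{{\sc\lowercase{#1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\title[Exclusion in a weak random force field]{Exclusion particles in a weak random force field:\\ the superdiffusive regime}
\author{Claude}
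\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the exclusion process on $\Z$ in which each site carries an independent centered bias of size $\ep$. Ben-Naim and Krapivsky predicted that a tagged particle travels a distance of order $(\ep t)^{2/3}$ when $\ep^{-8/5}\ll t\ll\ep^{-4}$. We disprove this prediction and find the law that holds in its place. Throughout the range $1\ll t\ll\ep^{-4}$ the displacement is asymptotically Gaussian, with mean square $At^{1/2}+B\ep^2t^{3/2}$ for explicit constants $A$ and $B$. Once the second term dominates, the displacement is to leading order a linear function of the environment. The proof rests on a linear response bound that requires no smoothness of the force field.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Single-file motion and quenched disorder}
Particles that diffuse on a line without overtaking each other move much more slowly than free ones. A frozen random force also slows down a free particle. This article concerns the two effects together, in the following model.

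Let $(\xi_x)_{x\in\Z}$ be i.i.d.\ with
\[
|\xi_x|\le1,\qquad \E\xi_x=0,\qquad \E\xi_x^2=v>0,
\]
and let $\ep\in(0,1/4]$. Given $\xi$, a particle at $x$ attempts to jump
\begin{equation}\label{eq:model}
\text{to } x+1 \text{ at rate } \tfrac12+\ep\xi_x,\qquad
\text{to } x-1 \text{ at rate } \tfrac12-\ep\xi_x,
\end{equation}
and jumps to occupied sites are suppressed. We denote by $\eta_x(s)\in\{0,1\}$ the occupation of site $x$ at time $s$. The variables $\eta_x(0)$ are i.i.d.\ Bernoulli$(\rho)$ and independent of $\xi$. The density $\rho\in(0,1)$ is fixed, and $\chi:=\rho(1-\rho)$. We write $\Pb$ for the joint law of the environment and the process, and set $\Pb^\star:=\Pb(\,\cdot\,|\,\eta_0(0)=1)$. Under $\Pb^\star$, the position at time $t$ of the particle that starts at the origin is $X_t$.

Without disorder, $X_t$ is Gaussian on the scale $t^{1/4}$. This is Arratia's theorem \cite{ar}, which followed the work of Harris \cite{har} on colliding Brownian motions. See \cite{df} for the variance and \cite{ps} for convergence to fractional Brownian motion (\abbr{FBM}). The exponent $1/4$ survives disorder that creates no bias, such as elliptic random conductances \cite{jl} or particle-dependent jump rates \cite{gj}.

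At the other extreme, a single particle with the rates \eqref{eq:model} and symmetric $\xi_x$ performs Sinai's walk, whose displacement is of order $(\log t)^2$ \cite{sinai}. For small $\ep$, trapping sets in at distance $\ep^{-2}$ and time $\ep^{-4}$, and on that scale the walk approximates the Brox diffusion \cite{brox,seig}. Hydrodynamic and tagged particle limits on the same scale were obtained in \cite{lpsx,fhsx,hls} for zero-range processes, by a two-step procedure in which the environment is first mollified. For the physics of exclusion with random biases, see \cite{jsi} and the references there.

The motion of $X_t$ was studied by Ben-Naim and Krapivsky \cite{bk}, who took $\xi_x=\pm1$ with equal probabilities. They found that weak disorder first \emph{accelerates} the tagged particle. On the basis of a scaling argument and simulations, they predicted that
\begin{equation}\label{eq:bk}
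\E^\star[X_t^2]^{1/2}\asymp
\begin{cases}
t^{1/4}, & 1\ll t\ll\ep^{-8/5},\\
(\ep t)^{2/3}, & \ep^{-8/5}\ll t\ll\ep^{-4},\\
\ep^{-2}(\log t)^2, & t\gg\ep^{-4}.
\end{cases}
\end{equation}
The superdiffusive middle line is their main finding. It comes from arguing that a particle which has visited $n$ sites feels a mean bias of order $\ep/\sqrt n$, so that $n\asymp\ep t/\sqrt n$. We know of no rigorous result in this regime.

\subsection{Weak disorder: main results}
We determine the asymptotic law and the mean square of $X_t$ over the whole range of the first two lines of \eqref{eq:bk}. A superdiffusive regime does exist, but its exponent is $3/4$ and it begins at time $\ep^{-2}$. Set
\begin{equation}\label{eq:sigma}
\begin{gathered}
\sigma^2=\sigma^2(\ep,t):=A\,t^{1/2}+B\,\ep^2t^{3/2},\\
A:=\sqrt{\frac2\pi}\,\frac{1-\rho}{\rho},\qquad
B:=\frac{32(\sqrt2-1)}{3\sqrt{2\pi}}\,v\,(1-\rho)^2 .
\end{gathered}
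\end{equation}
Let $Z_1$ and $Z_2$ be independent centered Gaussian processes on $\R_+$ with
\begin{align*}
\E[Z_1(u)Z_1(u')]&=\tfrac12\big(\sqrt u+\sqrt{u'}-\sqrt{|u-u'|}\big),\\
\E[Z_2(u)Z_2(u')]&=\frac{(u+u')^{3/2}-u^{3/2}-u'^{\,3/2}}{2^{3/2}-2}.
\end{align*}
Thus $Z_1$ is the standard \abbr{FBM} of index $1/4$, while $Z_2$ is self-similar of index $3/4$.

\begin{theorem}\label{thm:main}
Let $t\to\infty$, with $\ep=\ep(t)$ such that $\ep^4t\to0$. Then
\[
\frac{\E^\star[X_t^2]}{At^{1/2}+B\ep^2t^{3/2}}\to1,
\]
and under $\Pb^\star$ the variable $X_t/\sigma$ converges in law to a standard normal. If in addition $B\ep^2t^{3/2}/\sigma^2\to\alpha\in[0,1]$, then the finite-dimensional distributions of $(X_{ut}/\sigma)_{u>0}$ converge to those of $\sqrt{1-\alpha}\,Z_1+\sqrt\alpha\,Z_2$.
\end{theorem}

Let $p_s(x)$ be the transition probabilities of the rate one simple random walk on $\Z$, and let $G_t(x):=\int_0^tp_s(x)\,ds$. Theorem \ref{thm:main} and its proof give the following.

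\begin{corollary}\label{cor:main}
Suppose that $t\to\infty$ and $\ep^4t\to0$.
\newline
(a) If $\ep^2t\to0$, then $\E^\star[X_t^2]\sim A\sqrt t$, as in the absence of disorder.
\newline
(b) If $\ep^2t\to\infty$, then $\E^\star[X_t^2]\sim B\ep^2t^{3/2}$, and
\[
\frac1{\ep t^{3/4}}\Big(X_t-2\ep(1-\rho)\sum_xG_t(x)\xi_x\Big)\to0\quad\text{in }L^2(\Pb^\star).
\]
(c) If $\ep^{8/5}t\to\infty$, then $\E^\star[X_t^2]^{1/2}=o\big((\ep t)^{2/3}\big)$. Hence the middle line of \eqref{eq:bk} fails throughout its range.
\end{corollary}

\begin{rmk}
The two laws are hard to tell apart numerically. Their ratio is $\ep t^{3/4}/(\ep t)^{2/3}=(\ep^4t)^{1/12}$, which changes only by a factor $\ep^{1/6}$ between $t=\ep^{-2}$ and $t=\ep^{-4}$. Moreover, the slope of $\log\sigma$ against $\log t$ increases from $1/4$ to $3/4$, and so passes through $2/3$.
\end{rmk}

The reason for the exponent $3/4$ is that the particle is pushed by the whole file. By time $t$ forces are transmitted over a distance $\sqrt t$, far more than the particle itself has traveled, and the mean bias over that distance is of order $\ep t^{-1/4}$. Formally, the integrated current solves $\partial_tJ=\frac12\Delta J+2\ep\chi\xi+\text{noise}$. This is Larkin's model of an elastic line under a static random force (see \cite[Section 3.2]{gld}). For Brownian point particles one can pass to order statistics of independent motions, as in \cite{bs}. No such reduction is available for \eqref{eq:model}, and our task is to justify the linearization for all times $t\ll\ep^{-4}$.

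We do so by an estimate that holds for general deterministic force fields. Consider exclusion on $\Z$ or on $\T_N=\Z/N\Z$, with rate $r_x$ for jumps $x\to x+1$ and rate $l_x$ for jumps $x+1\to x$. In the model \eqref{eq:model} we have $r_x=\frac12+\ep\xi_x$ and $l_x=\frac12-\ep\xi_{x+1}$. Write $\nabla g_x=g_{x+1}-g_x$, let $\Delta$ be the discrete Laplacian, and let $P_s=e^{s\Delta/2}$. Set
\[
w_x:=\eta_x(1-\eta_{x+1}),\quad w'_x:=\eta_{x+1}(1-\eta_x),\quad
j_x:=r_xw_x-l_xw_x',\quad F_x:=\log\frac{r_x}{l_x}.
\]
Let $J_x(s)$ be the net number of jumps from $x$ to $x+1$ during $[0,s]$. The processes $M_x(s):=J_x(s)-\int_0^sj_x(\tau)\,d\tau$ are orthogonal martingales, with $d\langle M_x\rangle=(r_xw_x+l_xw'_x)\,ds$. Conservation of particles gives $\nabla\eta(s)=\nabla\eta(0)-\Delta J(s)$. Hence, by Duhamel's formula,
\begin{equation}\label{eq:duhamel}
J(t)=-\frac12\int_0^tP_s\nabla\eta(0)\,ds+\int_0^tP_{t-s}\,dM(s)+\frac\chi2\int_0^tP_sF\,ds+R(t),
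\end{equation}
where
\begin{equation}\label{eq:R}
R(t):=\int_0^tP_{t-s}K(s)\,ds,\qquad K_x:=j_x+\tfrac12\nabla\eta_x-\tfrac\chi2F_x .
\end{equation}
The third term in \eqref{eq:duhamel} is the linear response to $F$, and $R(t)$ is the error. We write $|\cdot|_q$ for the $\ell^q$ norm. For a possibly random vector $Y$ on $\T_N$ we set $\|Y\|_N^2:=N^{-1}\bE|Y|_2^2$, where $\bE$ is the expectation with the rates held fixed.

\begin{proposition}\label{prop:response}
Let $N\ge3$, $1\le t\le N^2$ and $0<\beta\le1/4$. Suppose that on $\T_N$
\[
|r_x-\tfrac12|\le\beta,\qquad|l_x-\tfrac12|\le\beta,\qquad F_x=\nabla U_x+f_x\quad\text{with}\quad|U_x|\le\beta,
\]
and that the $\eta_x(0)$ are i.i.d.\ Bernoulli$(\rho)$. The following hold with a constant $C$ depending only on $\rho$.
\newline
(a) For every $\lambda>0$,
\[
\|R(t)\|_N\le C(\beta+\lambda\sqrt t)\big(t^{1/4}+\beta\sqrt t+t\|f\|_N\big)+Ct\,\|f\1_{\{|f|>\lambda\}}\|_N .
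\]
(b) Let $(g,m)$ be one of $(\eta,\rho)$, $(w,\chi)$, $(w',\chi)$. For every $s\le t$ and $k:\T_N\to\R$,
\[
\|k*(g(s)-m)\|_N\le C|k|_2+C\big(\beta+\sqrt t\,\|f\|_N\big)|k|_1 .
\]
\end{proposition}

Only the amplitude of $U$ enters these bounds, however rough $U$ may be. When $f=0$, the fluctuation and response terms of \eqref{eq:duhamel} are at most of order $t^{1/4}+\beta\sqrt t$, and the error bound is smaller by a factor $\beta$.

\subsection{Sketch of proof of Theorem \ref{thm:main}}
The force exerted on a bond is roughly $\ep\xi_xw_x$, and we must replace $w_x$ by $\chi$. Estimating the error site by site gives a bound of order $\ep t$ times the accuracy of the replacement, whereas the answer is $\ep t^{3/4}$. We therefore need the cancellations in $\xi$, although $\eta(s)$ depends on $\xi$.

In Section \ref{sec:response} we compare the process with the stationary reversible exclusion process in the potential $U$, whose invariant measure is of product form. The key step is Lemma \ref{lem:identity}. It gives an explicit function $\gamma_x$, close to $\eta_x-\chi U_x$ on average, such that $-\frac12\nabla\gamma$ equals the current of the reference process up to small multiples of other currents. The increments of $U$ are thereby summed exactly. Decompositions of this general kind underlie the non-gradient method for site disorder \cite{fm,qu}, and the splitting of long jumps into nearest neighbor ones is used in \cite{qu}. The remaining terms are handled by entropy and Dirichlet form bounds in the tradition of \cite{gpv,kv}.

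In Section \ref{sec:linear} we split the random force, which is not the gradient of a small potential, into such a gradient and a slowly varying part. Translation invariance then turns the spatial averages of Proposition \ref{prop:response} into bounds at the origin of $\Z$. In Section \ref{sec:tagged} we find the Gaussian limit of $J_0(t)$ and recover $X_t$ as a quantile of the particle configuration, as in \cite{df,jl}.

\subsection{Open problems}
Our results do not address the third line of \eqref{eq:bk}. Within the range $t\ll\ep^{-4}$, we expect that $X_t$ fluctuates about its conditional mean given $\xi$ with variance asymptotic to $A\sqrt t$. The error in Proposition \ref{prop:linear} is too large to show this when $t\gg\ep^{-8/3}$. We also expect convergence in Theorem \ref{thm:main} to hold in path space. Finally, the exponent $3/4$ should be common to diffusive single-file systems in a weak random force, but Lemma \ref{lem:identity} is specific to simple exclusion.

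\section{Proof of Proposition \ref{prop:response}}\label{sec:response}

In this section $C$ and the constants in $O(\cdot)$ depend only on $\rho$. The hypotheses imply that $|f_x|\le C\beta$. Set
\[
a_x:=e^{U_x},\qquad \kappa_x:=l_x/a_x,\qquad e_x:=a_{x+1}w_x-a_xw'_x .
\]
The \emph{reference process} has right rates $\tilde r_x:=r_xe^{-f_x}=\kappa_xa_{x+1}$ and left rates $l_x=\kappa_xa_x$. It is reversible for the product measure $\mu$ with
\[
\mu(\eta_x=1)=\frac{\rho a_x}{1-\rho+\rho a_x}=\rho+O(\beta).
\]
Let $\bP$ be the law of $(\eta(s))_{s\le t}$, and let $\bQ$ be the law of the reference process started from $\mu$. The relative entropy of the Bernoulli$(\rho)$ product measure with respect to $\mu$ is
\[
\sum_x\big[\log(1-\rho+\rho e^{U_x})-\rho U_x\big]\le\frac18\sum_xU_x^2 .
\]
By Girsanov's formula for jump processes, the dynamics adds to this the amount
\[
\bE\int_0^t\sum_xw_x(s)\,r_x\,(f_x-1+e^{-f_x})\,ds\le Ct\sum_xf_x^2 .
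\]
The entropy per site therefore satisfies
\begin{equation}\label{eq:h}
h:=N^{-1}H(\bP\,|\,\bQ)\le C\big(\beta^2+t\|f\|_N^2\big).
\end{equation}

Our first lemma transfers bounds from $\bQ$ to $\bP$. Its proof uses Gaussian linearization of a quadratic form, as in \cite{hkz}. We write $\|\cdot\|_{\rm op}$ and $\|\cdot\|_{\rm HS}$ for the operator and Hilbert--Schmidt norms.

\begin{lemma}\label{lem:transfer}
Let $Y\in\R^{\T_N}$ be a function of the path. Suppose that for some positive semi-definite matrix $\Gamma$,
\[
\bE_{\bQ}\,e^{\langle\theta,Y\rangle}\le e^{\langle\theta,\Gamma\theta\rangle/2}\qquad\forall\theta\in\R^{\T_N}.
\]
Then, under $\bP$, we have $\|Y\|_N^2\le2N^{-1}\Tr\Gamma+4h\|\Gamma\|_{\rm op}$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma\neq0$. Set $q:=1/(4\|\Gamma\|_{\rm op})$, and let $\theta$ be an independent standard Gaussian vector. Since $(1-u)^{-1/2}\le e^u$ on $[0,1/2]$,
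\[
\bE_\bQ\,e^{q|Y|_2^2}=\bE_\theta\bE_\bQ\,e^{\sqrt{2q}\langle\theta,Y\rangle}
\le\bE_\theta\,e^{q\langle\theta,\Gamma\theta\rangle}=\det(1-2q\Gamma)^{-1/2}\le e^{2q\Tr\Gamma}.
\]
The entropy inequality now gives $q\,\bE|Y|_2^2\le Nh+2q\Tr\Gamma$.
\end{proof}

\begin{lemma}\label{lem:static}
Let $g$ be one of $\eta,w,w'$, and set $\bar g_x:=g_x-\mu(g_x)$. For any matrix $T$ and any $s\le t$,
\[
\|T\bar g(s)\|_N^2\le2N^{-1}\|T\|_{\rm HS}^2+4h\|T\|_{\rm op}^2 .
\]
\end{lemma}

\begin{proof}
Flipping $\eta_x$ changes $\langle\theta,g\rangle$ by at most $|\theta_{x-1}|+|\theta_x|$. As $\mu$ is a product measure, the bounded differences inequality gives
\[
\log\mu\big(e^{\langle\theta,\bar g\rangle}\big)\le\frac18\sum_x(|\theta_{x-1}|+|\theta_x|)^2\le\frac12|\theta|_2^2 .
\]
Under $\bQ$ the law of $\eta(s)$ is $\mu$, so Lemma \ref{lem:transfer} applies with $\Gamma=TT^*$.
\end{proof}

Part (b) of the proposition follows at once. Indeed, convolution by $k$ has operator norm at most $|k|_1$ and squared Hilbert--Schmidt norm $N|k|_2^2$, while $\mu(g_x)=m+O(\beta)$. For part (a) we also need a bound on time integrals of currents.

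\begin{lemma}\label{lem:dynamic}
For $b\in\T_N$, let $\Psi_b(s,\eta)$ be continuous in $s$ and not depend on $(\eta_b,\eta_{b+1})$. Then
\[
\log\bE_\bQ\exp\Big(\int_0^t\sum_b(\Psi_be_b)(s,\eta(s))\,ds\Big)\le C\int_0^t\sum_b\max_\eta\Psi_b(s,\eta)^2\,ds .
\]
\end{lemma}

\begin{proof}
Let $\varphi^b(\eta)$ be the value of $\varphi$ after exchanging $\eta_b$ and $\eta_{b+1}$. The Dirichlet form of the reference process is $\sum_b\tilde r_b\,\mu[w_b(\varphi-\varphi^b)^2]$. By the Feynman--Kac bound for reversible chains \cite[Appendix 1, Lemma 7.2]{kl}, the left side is at most
\[
\int_0^t\sup_{\mu(\varphi^2)=1}\sum_b\Big\{\mu[\Psi_be_b\varphi^2]-\tilde r_b\,\mu[w_b(\varphi-\varphi^b)^2]\Big\}\,ds .
\]
The exchange leaves $\Psi_b$ unchanged. Detailed balance and Young's inequality thus give
\begin{align*}
\mu[\Psi_be_b\varphi^2]&=a_{b+1}\,\mu\big[\Psi_bw_b(\varphi-\varphi^b)(\varphi+\varphi^b)\big]\\
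&\le\tilde r_b\,\mu[w_b(\varphi-\varphi^b)^2]+\frac{a_{b+1}^2\max\Psi_b^2}{4\tilde r_b}\,\mu[w_b(\varphi+\varphi^b)^2].
\end{align*}
To conclude, note that $\tilde r_b$ is bounded below, and that $\mu[w_b(\varphi+\varphi^b)^2]\le2+2a_b/a_{b+1}\le C$.
\end{proof}

We turn to the key identity. Extend $\eta$ and $a$ periodically to $\Z$, and set
\begin{equation}\label{eq:gamma}
\vartheta_x:=(1-a_x)(1-\eta_x),\qquad\gamma_x:=\sum_{y\ge x}\eta_y\prod_{x\le i<y}\vartheta_i .
\end{equation}
Here $|\vartheta_x|\le2\beta\le1/2$. Only the first occupied site $y\ge x$ contributes to the sum, so $|\gamma_x|\le1$. Further, $\gamma_x=\eta_x+\vartheta_x\gamma_{x+1}$, and using this relation twice yields
\begin{equation}\label{eq:gamma-exp}
\gamma_x=\eta_x-U_xw'_x+O(\beta^2).
\end{equation}

\begin{lemma}\label{lem:identity}
There are functions $\Phi_{x,b}(\eta)$, not depending on $(\eta_b,\eta_{b+1})$, such that
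\[
-\nabla\gamma_x=e_x+\sum_{b\in\T_N}\Phi_{x,b}\,e_b,\qquad
|\Phi_{x,x+k}|\le C(2\beta)^{k\vee1}\quad(0\le k<N).
\]
\end{lemma}

\begin{proof}
For $y>x$ set
\[
D_{x,y}:=\eta_x(1-\gamma_y)-a_x(1-\eta_x)\gamma_y,\qquad
e_{x,y}:=a_y\eta_x(1-\eta_y)-a_x\eta_y(1-\eta_x).
\]
The recursion for $\gamma$ can be written in the two forms
\[
\gamma_y=\eta_y+\vartheta_y\gamma_{y+1},\qquad1-\gamma_y=a_y(1-\eta_y)+\vartheta_y(1-\gamma_{y+1}).
\]
The first, at $y=x$, gives $-\nabla\gamma_x=D_{x,x+1}$. Together they give $D_{x,y}=e_{x,y}+\vartheta_yD_{x,y+1}$. Since $D$ is bounded and $|\vartheta|\le1/2$, iteration yields
\begin{equation}\label{eq:long}
-\nabla\gamma_x=\sum_{y>x}e_{x,y}\prod_{x<i<y}\vartheta_i .
\end{equation}
The term $y=x+1$ equals $e_x$. The terms with $y\ge x+N$ vanish: $e_{x,x+N}=0$, and for larger $y$ the product is non-zero only when $\eta\equiv0$, in which case $e_{x,y}=0$.

Fix $x+2\le y<x+N$. Let $I_b$ be the indicator that $b$ is the only occupied site of $[x,y]$. Then
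\begin{align*}
e_{x,y}\prod_{x<i<y}(1-\eta_i)&=a_yI_x-a_xI_y
=a_xa_y\sum_{b=x}^{y-1}\Big(\frac{I_b}{a_b}-\frac{I_{b+1}}{a_{b+1}}\Big)\\
&=\sum_{b=x}^{y-1}\frac{a_xa_y}{a_ba_{b+1}}\,e_b\prod_{i\in[x,y]\setminus\{b,b+1\}}(1-\eta_i).
\end{align*}
The $y$-th term of \eqref{eq:long} is this expression times the constant $\prod_{x<i<y}(1-a_i)$. Its coefficient of $e_b$ does not depend on $(\eta_b,\eta_{b+1})$, and is at most $e^{4\beta}(2\beta)^{y-x-1}$ in absolute value. The bond $b=x+k$ appears only when $y-x-1\ge k\vee1$. Summing over these $y$ defines $\Phi_{x,b}$ and gives the stated bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:response}(a)]
We have $j_x=\kappa_xe_x+r_x(1-e^{-f_x})w_x$. By Lemma \ref{lem:identity},
\[
\kappa_xe_x=-\tfrac12\nabla\gamma_x+K^\circ_x,\qquad
K^\circ_x:=\sum_b\widetilde\Phi_{x,b}\,e_b,\qquad
\widetilde\Phi_{x,b}:=(\kappa_x-\tfrac12)\1_{\{b=x\}}-\tfrac12\Phi_{x,b}.
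\]
As $\kappa_x=\frac12+O(\beta)$, we have $|\widetilde\Phi_{x,b}|\le\omega(b-x)$ for a deterministic $\omega$ with $|\omega|_1\le C\beta$. Inserting $F=\nabla U+f$ into \eqref{eq:R}, we get
\[
K=K^\circ-\tfrac12\nabla(\gamma-\eta+\chi U)+r(1-e^{-f})w-\tfrac\chi2f .
\]
Now use \eqref{eq:gamma-exp}, the expansion $r_x(1-e^{-f_x})=\frac12f_x+O(\beta|f_x|)$, and the fact that $\mu(w_x)$ and $\mu(w_x')$ are $\chi+O(\beta)$. This gives
\begin{equation}\label{eq:K}
K=K^\circ+\tfrac12\nabla(U\bar w')+\tfrac12f\bar w+\nabla\zeta+\zeta',
\qquad|\zeta_x|\le C\beta^2,\quad|\zeta'_x|\le C\beta|f_x| .
\end{equation}
We bound the contribution of each term to $R(t)$. By Fourier series, for $0\le u\le N^2$ we have $\|P_u\|_{\rm op}\le1$ and
\begin{equation}\label{eq:heat}
\frac{\|P_u\|_{\rm HS}^2}{N}\le\frac C{(1+u)^{1/2}},\qquad
\|P_u\nabla\|_{\rm op}^2\le\frac C{1+u},\qquad
\frac{\|P_u\nabla\|_{\rm HS}^2}{N}\le\frac C{(1+u)^{3/2}} .
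\end{equation}

\emph{Step I: the currents.} Let $Y:=\int_0^tP_{t-s}K^\circ(s)\,ds$. Then
\[
\langle\theta,Y\rangle=\int_0^t\sum_b\Psi_be_b\,ds,\qquad
\Psi_b:=\sum_x(P_{t-s}\theta)_x\widetilde\Phi_{x,b}.
\]
The function $\Psi_b$ does not depend on $(\eta_b,\eta_{b+1})$. By Young's convolution inequality,
\[
\sum_b\max_\eta\Psi_b^2\le|\omega|_1^2\,|P_{t-s}\theta|_2^2 .
\]
Lemma \ref{lem:dynamic} thus verifies the hypothesis of Lemma \ref{lem:transfer} with $\Gamma=C\beta^2\int_0^tP_u^2\,du$. Here $\|\Gamma\|_{\rm op}\le C\beta^2t$ and $N^{-1}\Tr\Gamma\le C\beta^2\sqrt t$, so
\[
\|Y\|_N\le C\beta\big(t^{1/4}+\sqrt{th}\big).
\]

\emph{Step II: the potential.} Apply Lemma \ref{lem:static} with $T=P_u\nabla\,{\rm diag}(U)$ and $u=t-s$. By Minkowski's inequality and \eqref{eq:heat}, the second term of \eqref{eq:K} contributes at most
\[
C\beta\int_0^t\Big[(1+u)^{-3/4}+\sqrt h\,(1+u)^{-1/2}\Big]du\le C\beta\big(t^{1/4}+\sqrt{th}\big).
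\]

\emph{Step III: the remaining force.} Apply Lemma \ref{lem:static} with $T=P_u\,{\rm diag}(f\1_{\{|f|\le\lambda\}})$. On the sites where $|f_x|>\lambda$, use $|\bar w_x|\le1$ instead. The third term of \eqref{eq:K} then contributes at most
\[
C\lambda\int_0^t\big[(1+u)^{-1/4}+\sqrt h\big]du+t\|f\1_{\{|f|>\lambda\}}\|_N
\le C\lambda\sqrt t\big(t^{1/4}+\sqrt{th}\big)+t\|f\1_{\{|f|>\lambda\}}\|_N .
\]

By \eqref{eq:heat}, the last two terms of \eqref{eq:K} contribute at most $C\beta^2\sqrt t+C\beta t\|f\|_N$. Finally, \eqref{eq:h} gives $\sqrt{th}\le C(\beta\sqrt t+t\|f\|_N)$, and adding up the bounds completes the proof.
\end{proof}

\section{Regularity of the environment and linearization of $J_0(t)$}\label{sec:linear}

We return to the rates \eqref{eq:model}. From now on the positive constants $C,c$ depend only on $\rho$ and $v$, and $\|\cdot\|_2$ is the norm of $L^2(\Pb)$. Set
\[
\delta:=\ep t^{1/4},\qquad\text{so that}\qquad\sigma\asymp t^{1/4}+\delta\sqrt t .
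\]
Since $F_x=\log(1+2\ep\xi_x)-\log(1-2\ep\xi_{x+1})$, we have
\begin{equation}\label{eq:F}
F_x=4\ep\xi_x+\nabla\psi_x+O(\ep^3),\qquad\psi_x:=-\log(1-2\ep\xi_x),\quad|\psi_x|\le4\ep .
\end{equation}
The partial sums of $F$ vary by about $\delta$ over a typical interval of length $\sqrt t$, but by much more over exceptional ones. We deal with the latter by interpolating on a random mesh.

\begin{lemma}\label{lem:split}
Let $t\ge1$ and $\delta\le1$. Let $L=2^n$ satisfy $\sqrt t\le L<2\sqrt t$, and let $N\ge3$ be a multiple of $L$. For an i.i.d.\ environment on $\T_N$, one can write $F=\nabla U+f$ with $|U_x|\le12\delta$ and
\begin{equation}\label{eq:ftail}
\Pb\big(|f_x|>z\delta/\sqrt t\big)\le Ce^{-cz}\qquad\forall z\ge0,\ x\in\T_N .
\end{equation}
\end{lemma}

\begin{proof}
Cut $\T_N$ into blocks of length $L$, and fix one of them. For $0\le m\le n$, divide it into $2^m$ intervals of length $L2^{-m}$. Call $m$ \emph{good} if, in each of these intervals, all partial sums of $\ep\xi$ from the left end are at most $\delta$ in absolute value. Level $n$ is good because $\ep\le\delta$. Let $m_\star$ be the smallest good level. By Hoeffding's maximal inequality,
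\begin{equation}\label{eq:mstar}
\Pb(m_\star>m)\le2^{m+1}\exp\Big(-\frac{\delta^22^m}{2\ep^2L}\Big)\le2^{m+1}e^{-2^m/4}.
\end{equation}
Let $f^\circ_x$ be the average of $4\ep\xi$ over the level $m_\star$ interval containing $x$. Then $|f_x^\circ|\le4\cdot2^{m_\star}\delta/\sqrt t$. On each such interval $4\ep\xi-f^\circ$ sums to zero. It therefore equals $\nabla U^\circ$, for a function $U^\circ$ on $\T_N$ that vanishes at all left endpoints and satisfies $|U^\circ|\le8\delta$.

Take $U:=U^\circ+\psi$. By \eqref{eq:F} we then have $f=f^\circ+O(\ep^3)$. Since $\ep^3\le\delta/\sqrt t$, the bound \eqref{eq:ftail} follows from \eqref{eq:mstar}.
\end{proof}

For the process on $\Z$, define
\begin{align}
I(s)&:=\frac12\sum_x\big(G_s(x)-G_s(x-1)\big)\big(\eta_x(0)-\rho\big),\notag\\
W(s)&:=\sum_x\int_0^sp_{s-\tau}(x)\,dM_x(\tau),\label{eq:IWL}\\
\Lambda(s)&:=2\ep\chi\sum_xG_s(x)\xi_x .\notag
\end{align}
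These are the contributions to the current of the initial state, of the dynamical noise and of the environment.

\begin{proposition}\label{prop:linear}
For the process on $\Z$, if $t\ge1$ and $\delta\le1/48$, then
\begin{equation}\label{eq:linear}
\big\|J_0(t)-I(t)-W(t)-\Lambda(t)\big\|_2\le C\delta\log(1/\delta)\,\big(t^{1/4}+\delta\sqrt t\big).
\end{equation}
Further, for $s\le t$, $k\in\ell^1(\Z)$ and $(g,m)$ as in Proposition \ref{prop:response}(b),
\begin{equation}\label{eq:density}
\Big\|\sum_xk(x)\big(g_x(s)-m\big)\Big\|_2\le C\big(|k|_2+\delta|k|_1\big).
\end{equation}
\end{proposition}

\begin{proof}
We first work on $\T_N$, with $N$, $U$ and $f$ as in Lemma \ref{lem:split}. For every realization of $\xi$, Proposition \ref{prop:response} applies with $\beta=12\delta$. Take $\lambda:=C_1\delta\log(1/\delta)/\sqrt t$. If $C_1$ is a large enough constant, then \eqref{eq:ftail} and Cauchy--Schwarz give
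\[
\E f_x^2\le C\delta^2/t,\qquad\E\big[f_x^2\1_{\{|f_x|>\lambda\}}\big]\le C\delta^4/t .
\]
Square the bound of Proposition \ref{prop:response}(a) and average over $\xi$, to get
\[
\frac1N\sum_x\E\big[R_x(t)^2\big]\le C\delta^2\log^2(1/\delta)\big(t^{1/4}+\delta\sqrt t\big)^2 .
\]
The definition \eqref{eq:R} of $R$ does not involve the splitting of $F$, and the joint law of $(\xi,\eta(\cdot))$ is translation invariant. Hence the left side equals $\E[R_0(t)^2]$. In the same way, Proposition \ref{prop:response}(b) gives \eqref{eq:density} on $\T_N$.

Now let $N\to\infty$ along multiples of $L$, with $\ep$ and $t$ fixed. Build the process on $\T_N$ from the environment, initial state and Poisson clocks that the infinite system uses in $(-N/2,N/2]$. Almost surely, there are bonds arbitrarily far out on both sides of the origin across which no jump is attempted by time $t$. So on any finite window the two processes agree up to time $t$, for all large $N$. Moreover, $K_x$ is a bounded local function, and the heat kernel of $\T_N$ converges in $\ell^1$ to that of $\Z$. By dominated convergence, the bound on $\E[R_0(t)^2]$ holds on $\Z$. So does \eqref{eq:density}, first for finitely supported $k$ and then by approximation.

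It remains to evaluate \eqref{eq:duhamel} at the origin of $\Z$. Its first two terms are $I(t)$, after summation by parts, and $W(t)$. We have $|G_t|_1=t$ and $|\nabla G_t|_1\le C\sqrt t$. Thus, by \eqref{eq:F}, the third term differs from $\Lambda(t)$ by at most $C(\ep\sqrt t+\ep^3t)\le C\delta t^{1/4}$. This proves \eqref{eq:linear}.
\end{proof}

\section{From the current to the tagged particle: $X_t\approx J_0(t)/\rho$}\label{sec:tagged}

Throughout this section, limits are taken along a sequence with $t\to\infty$ and $\delta\to0$. Proposition \ref{prop:linear} applies eventually at time $ut$, for any fixed $u>0$. Since $\Pb^\star\le\rho^{-1}\Pb$, convergence in probability, convergence in $L^2$ and uniform integrability all pass from $\Pb$ to $\Pb^\star$.

\begin{lemma}\label{lem:gauss}
Under $\Pb^\star$, in the sense of finite-dimensional distributions,
\[
\Big(\frac{I(ut)+W(ut)}{t^{1/4}},\ \frac{\Lambda(ut)}{\ep t^{3/4}}\Big)_{u>0}\ \stackrel{d}{\longrightarrow}\ \big(\rho\sqrt A\,Z_1,\ \rho\sqrt B\,Z_2\big).
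\]
Further, $(I(t)+W(t))/t^{1/4}$ and $\Lambda(t)/(\ep t^{3/4})$ are bounded in $L^4(\Pb)$.
\end{lemma}

\begin{proof}
Fix $0<u\le u'$ and set $s=ut$, $s'=u't$. We use the standard facts that $\max_xp_\tau(x)\le C(1+\tau)^{-1/2}$ and $p_\tau(0)\sim(2\pi\tau)^{-1/2}$. In particular, $g(s):=G_s(0)\sim\sqrt{2s/\pi}$.

\emph{Step I: the environment.} By the Chapman--Kolmogorov equation,
\begin{align*}
\Cov(\Lambda(s),\Lambda(s'))&=4\ep^2\chi^2v\int_0^s\!\!\int_0^{s'}p_{\tau+\tau'}(0)\,d\tau'\,d\tau\\
&\sim\frac{16\chi^2v}{3\sqrt{2\pi}}\,\ep^2t^{3/2}\big[(u+u')^{3/2}-u^{3/2}-u'^{\,3/2}\big].
\end{align*}
The last expression is $\rho^2B\ep^2t^{3/2}\,\E[Z_2(u)Z_2(u')]$. The independent summands of $\Lambda(s)$ are $O(\ep\sqrt t)=o(\ep t^{3/4})$. Lindeberg's theorem therefore gives the limit of $\Lambda$.

\emph{Step II: the initial state.} Summing by parts and using $\Delta p_\tau=2\partial_\tau p_\tau$, we find that under $\Pb$,
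\begin{equation}\label{eq:covI}
\begin{aligned}
\Cov(I(s),I(s'))&=-\frac\chi4\int_0^s\!\!\int_0^{s'}\Delta p_{\tau+\tau'}(0)\,d\tau'\,d\tau\\
&=\frac\chi2\big[g(s)+g(s')-g(s+s')\big].
\end{aligned}
\end{equation}
The summands of $I(s)$ are independent. They are bounded by one, because $\frac12(G_s(x-1)-G_s(x))=\sum_{y\ge x}p_s(y)$ for $x\ge1$, and symmetrically for $x\le0$. So $t^{-1/4}I(ut)$ also has a Gaussian limit, which is not affected by conditioning on $\eta_0(0)$. Note that $I$ is independent of $\Lambda$.

\emph{Step III: the noise.} The variable $W(s)$ is the terminal value of the martingale $\sum_x\int_0^{\cdot\wedge s}p_{s-\tau}(x)\,dM_x(\tau)$. The total predictable covariation of the martingales for $s$ and $s'$ is
\[
V_{s,s'}=\int_0^s\sum_xk_\tau(x)(r_xw_x+l_xw'_x)(\tau)\,d\tau,\qquad
k_\tau:=p_{s-\tau}\,p_{s'-\tau}.
\]
Here $|k_\tau|_1=p_{s+s'-2\tau}(0)\le C(1+s-\tau)^{-1/2}$ and $|k_\tau|_2\le C(1+s-\tau)^{-3/4}$. In particular $V_{s,s'}\le C\sqrt s$. Since $r_x,l_x=\frac12+O(\ep)$, the bound \eqref{eq:density} shows that, up to an error of order $t^{1/4}+\delta\sqrt t=o(\sqrt t)$ in $L^2(\Pb)$,
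\begin{equation}\label{eq:covW}
V_{s,s'}\approx\chi\int_0^sp_{s+s'-2\tau}(0)\,d\tau=\frac\chi2\big[g(s+s')-g(s'-s)\big].
\end{equation}

Let $\mathcal M$ be a fixed linear combination of the variables $t^{-1/4}W(u_it)$. It is the terminal value of a compensated jump martingale with jumps $O(t^{-1/4})$. The bracket $\langle\mathcal M\rangle$ is bounded by a constant, and by \eqref{eq:covW} it converges in probability to a constant $q$. The exponential martingale associated with $\mathrm i\mathcal M$ is bounded, and its terminal value is $\exp(\mathrm i\mathcal M+\frac12\langle\mathcal M\rangle+O(t^{-1/4}))$. It has conditional mean one given $(\xi,\eta(0))$. Consequently,
\[
\E\big[e^{\mathrm i\mathcal M}\,\big|\,\xi,\eta(0)\big]\to e^{-q/2}\qquad\text{in }L^1(\Pb).
\]
Thus, under $\Pb^\star$, the process $t^{-1/4}W(ut)$ is asymptotically Gaussian and independent of $(I,\Lambda)$. The sum of \eqref{eq:covI} and \eqref{eq:covW} is
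\[
\frac\chi2\big[g(s)+g(s')-g(s'-s)\big]\sim\rho^2A\sqrt t\;\E[Z_1(u)Z_1(u')],
\]
which proves the stated convergence.

The fourth moment bounds for $I(t)$ and $\Lambda(t)$ follow from Rosenthal's inequality. For $W(t)$ we use its martingale version, with $V_{t,t}\le C\sqrt t$ and jumps bounded by one.
\end{proof}

By \eqref{eq:linear}, the variable $J_0(t)/\sigma$ is the sum of a term bounded in $L^4(\Pb)$ and a term tending to zero in $L^2(\Pb)$. Hence
\begin{equation}\label{eq:UI}
J_0(t)^2/\sigma^2\ \text{ is uniformly integrable under }\Pb .
\end{equation}

\begin{lemma}\label{lem:tag}
We have $(X_t-J_0(t)/\rho)/\sigma\to0$ in $L^2(\Pb^\star)$.
\end{lemma}

\begin{proof}
Set $S_x(s):=\sum_{y=1}^x\eta_y(s)$ for $x\ge0$, and $S_x(s):=-\sum_{y=x+1}^0\eta_y(s)$ for $x<0$. Label the particles by consecutive integers from left to right, giving the tagged one label $0$. The order of the particles never changes. So the rightmost particle in $(-\infty,x]$ at time $t$ has label $S_x(0)-J_x(t)$, which by conservation of particles equals $S_x(t)-J_0(t)$. Therefore
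\begin{equation}\label{eq:quantile}
\{X_t>x\}=\{J_x(t)>S_x(0)\}=\{J_0(t)>S_x(t)\}\qquad\forall x\in\Z .
\end{equation}

By \eqref{eq:density} we have $\|S_x(t)-\rho x\|_2\le C(\sqrt{|x|}+\delta|x|)$. As $\sigma\to\infty$ and $\delta\to0$, it follows that $S_{\lfloor z\sigma\rfloor}(t)/\sigma\to\rho z$ in probability, for each fixed $z\in\R$. Fix $d>0$ and a finite subset of $d\,\Z$. By the last expression in \eqref{eq:quantile}, with probability tending to one, every $z$ in this subset satisfies
\[
\frac{J_0(t)}{\rho\sigma}>z+d\ \Longrightarrow\ \frac{X_t}\sigma>z,\qquad
\frac{J_0(t)}{\rho\sigma}<z-d\ \Longrightarrow\ \frac{X_t}\sigma\le z .
\]
Since $J_0(t)/\sigma$ is tight and $d$ is arbitrary, the claimed convergence holds in probability.

For uniform integrability we use the middle expression in \eqref{eq:quantile}. Under $\Pb$ the law of $J_x(t)$ does not depend on $x$, and $|S_x(0)|$ is Binomial$(|x|,\rho)$. By Hoeffding's inequality, for every integer $x\ge1$,
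\[
\Pb^\star(|X_t|>x)\le\frac2\rho\Big[\Pb\big(|J_0(t)|>\rho x/2\big)+e^{-\rho^2x/2}\Big].
\]
Together with \eqref{eq:UI}, this shows that $X_t^2/\sigma^2$ is uniformly integrable under $\Pb^\star$. The convergence thus holds in $L^2(\Pb^\star)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
For fixed $u>0$ we have $\sigma(\ep,ut)\asymp\sigma(\ep,t)$. Applying Lemma \ref{lem:tag} and \eqref{eq:linear} at time $ut$ gives
\begin{equation}\label{eq:final}
\frac1\sigma\Big(X_{ut}-\frac{I(ut)+W(ut)+\Lambda(ut)}\rho\Big)\to0\qquad\text{in }L^2(\Pb^\star).
\end{equation}
If $B\ep^2t^{3/2}/\sigma^2\to\alpha$, then $A\sqrt t/\sigma^2\to1-\alpha$, and Lemma \ref{lem:gauss} yields the convergence of finite-dimensional distributions. At $u=1$ the limit is standard normal, whatever the value of $\alpha$. Every subsequence has a further subsequence along which $\alpha$ exists, so $X_t/\sigma$ converges in law along the full sequence. By the uniform integrability established in Lemma \ref{lem:tag}, also $\E^\star[X_t^2]/\sigma^2\to1$. This proves the theorem, and with it part (a) of the corollary.

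If $\ep^2t\to\infty$, then $\|I(t)+W(t)\|_2=O(t^{1/4})=o(\ep t^{3/4})$, so \eqref{eq:final} gives part (b). Finally,
\[
\frac{\sigma}{(\ep t)^{2/3}}\le C\Big[(\ep^8t^5)^{-1/12}+(\ep^4t)^{1/12}\Big],
\]
and under the hypotheses of part (c) the right side tends to zero.
\end{proof}

\end{document}
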